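\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\NOR}{\textup{\textsf{NOR}}}
\newcommand{\PURE}{\textup{\textsf{PURIFY}}}
\newcommand{\pcircuit}{\textup{\textsc{Pure-Circuit}}}
\newcommand{\csat}{\textup{\textsc{Circuit-SAT}}}
\DeclareMathOperator{\supp}{supp}

\title{On the Complexity of Discrete First-Price Auctions:\\ One Gadget for Pure and Mixed Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis proved that, in discrete first-price auctions with subjective priors, deciding whether a pure Bayes-Nash equilibrium exists is NP-complete and finding a mixed one is PPAD-complete. We give short proofs of both theorems. A single gadget with two bidders replaces their two hardness constructions, and a direct fixed-point argument replaces their passage through continuous auctions. The constants improve as well: hardness holds for every $\eps<1/14$, compared with $1/180$ for pure equilibria and $1/36$ for well-supported mixed equilibria. Our hard instances have four bids and only the values $0$ and $1$.
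\end{abstract}

\section{Introduction}

In a first-price auction the winner pays what she offered, so every bidder must weigh a better chance of winning against a higher price. How she does so depends on what she believes about her competitors. Since the work of Vickrey~\cite{Vic61}, this situation has been studied as a Bayesian game, whose stable outcomes are its \emph{Bayes-Nash equilibria}.

For continuous values and finitely many bids, pure equilibria exist~\cite{Ath01}, and finding one is PPAD-complete when the priors are \emph{subjective}, that is, when two bidders may disagree about a third~\cite{FGHLP23}. For discrete values, pure equilibria can fail to exist. Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis~\cite{FGHK24} settled the discrete case with subjective priors through two main theorems, one for pure and one for mixed equilibria. Each rests on its own collection of gadgets, which suggests the following question.

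\begin{question}
Does one simple feature of the auction account for the hardness of both pure and mixed equilibria?
\end{question}

\subsection{Our Results and Discussion}

We show that the following feature suffices. A bidder who is \emph{sure} to meet a rival answers a higher bid by raising her own. A bidder who only \emph{sometimes} meets a rival answers a sufficiently high bid by retreating to a low one. Two such bidders in sequence compute a \NOR{} gate with a threshold (Lemma~\ref{lem:gadget}), and this gate yields the hardness in both main theorems of~\cite{FGHK24}.

\subsubsection{Pure Equilibria}

\begin{inftheorem}
For every $\eps<1/14$, it is NP-complete to decide whether a discrete first-price auction with subjective priors has an $\eps$-approximate pure equilibrium.
\end{inftheorem}

This was shown for $\eps<1/180$ in~\cite[Theorem~3.2 and Appendix~C]{FGHK24}. That proof uses five gadgets (projection, OR, negation, input and output), which are checked in eighteen tables of utilities. Ours uses one gadget and one table.

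\subsubsection{Mixed Equilibria}

\begin{inftheorem}
In a discrete first-price auction with subjective priors, finding an approximate mixed equilibrium is PPAD-complete.
\end{inftheorem}

We retain every part of the formal result. Membership holds for monotone, well-supported equilibria at inverse-exponential accuracy, as in~\cite[Lemma~4.4]{FGHK24}. The proof there reduces to continuous auctions and then invokes the membership theorem of~\cite{FGHLP23}. We write down a Brouwer map directly, and secure monotonicity by adding a small multiple of $\text{value}\times\text{bid}$ to the utilities.

Hardness holds without any monotonicity requirement, with four bids and interaction degree two, as in~\cite[Theorem~D.1 and Corollary~D.2]{FGHK24}. The proof there needs a second construction, with seven kinds of bidders. We reuse the gadget from the pure case. The constant improves from $1/36$ to $1/14$ for well-supported equilibria, and from $1/20736$ to $1/3136$ for approximate ones.

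We use three outside results, none of them about auctions. Two are the hardness of \csat{} and of \pcircuit{}, from which the reductions in~\cite{FGHK24} also start. The third is the PPAD-membership of approximate Brouwer fixed points. We do not revisit the other results of~\cite{FGHK24}, which concern iid priors, correlated equilibria, and the equivalence with continuous auctions.

\subsection{Further Related Work}

Our gadget descends from the NOT gate of~\cite[Appendix~D]{FGHK24}, in which an auxiliary bidder also drives the output bidder down by bidding high. Hiding bidders from one another through beliefs concentrated at zero comes from~\cite{FGHLP23,FGHK24}. Our contribution is that, with suitably spaced bids, two bidders form a threshold gate, after which no other gadget is needed.

The combinatorial steps that follow are known, and we include their short proofs. Threshold games were introduced by Papadimitriou and Peng~\cite{PP21}. Their Boolean version amounts to finding a kernel in a digraph, whose NP-completeness goes back to Chv\'atal~\cite{Chv73}; we use the familiar even and odd cycles, as in~\cite{PP21}. The simulation of \pcircuit{} by threshold gates is due to Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM24}; see also~\cite{DH24}. The step from approximate to well-supported equilibria is the standard one of~\cite{DGP09}, used for auctions in~\cite[Lemma~4.1]{FGHK24}. Breaking ties by random priorities and deriving monotonicity from increasing differences (cf.~\cite{Ath01}) are standard too.

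Later work treats other classes of priors, to which our construction does not apply. For a correlated common prior, deciding the existence of pure equilibria is NP-hard~\cite{FGHK25}, and finding mixed ones is PPAD-complete~\cite{CCCPS26}. For iid priors, \cite{FGHK26} gives efficient algorithms, along with NP-hardness for pure equilibria in the discrete model.

\section{Preliminaries}

A \emph{discrete first-price auction} (DFPA) has $n\ge2$ bidders, finite value spaces $V_1,\dots,V_n\subseteq[0,1]$, and a finite bidding space $B\subseteq[0,1]$ containing $0$. Bidder $i$ believes that the values of the other bidders $j$ are drawn independently from distributions $F_{i,j}$ on $V_j$. A highest bidder, chosen uniformly at random, receives the item and pays her bid. All data are listed explicitly, and all numbers, including accuracy parameters, are rationals written in binary. The auction has \emph{interaction degree} at most $d$ if, for each $i$, all but at most $d$ of the $F_{i,j}$ are concentrated at $0$.

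\subsection{The Auction Game}

A strategy $\beta_i$ assigns to each $v\in V_i$ a distribution $\beta_i(v)$ on $B_v=\{b\in B:b\le v\}$. Thus, as in~\cite{FGHK24}, there is no overbidding. A profile $\beta$ is \emph{pure} if every $\beta_i(v)$ is a point mass. It is \emph{monotone} if $\max\supp\beta_i(v)\le\min\supp\beta_i(v')$ for all $i$ and all $v<v'$ in $V_i$.

Let $H_i(b,\beta)$ be the probability, under her own beliefs, that bidder $i$ wins with bid $b$ when the others follow $\beta$. The \emph{utility} and the \emph{regret} of this bid at value $v$ are
\[
u_i(b,\beta;v)=(v-b)H_i(b,\beta)
\qquad\text{and}\qquad
\max_{b'\in B}u_i(b',\beta;v)-u_i(b,\beta;v).
\]
The maximum is attained in $B_v$, since an overbid is never better than the bid $0$.

\begin{definition}[Equilibria]
A profile $\beta$ is an \emph{$\eps$-approximate} mixed Bayes-Nash equilibrium (MBNE) if, for all $i$ and $v\in V_i$, a bid drawn from $\beta_i(v)$ has expected regret at most $\eps$. It is an \emph{$\eps$-well-supported} MBNE if, for all $i$ and $v\in V_i$, every bid in $\supp\beta_i(v)$ has regret at most $\eps$. For pure profiles the two notions agree, and we speak of an \emph{$\eps$-PBNE}.
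\end{definition}

\subsection{Efficient Computation of Bidder Utilities}

Fix a bidder $i$, and let $\xi_j$ be the random bid of $j$ as $i$ perceives it: draw $v$ from $F_{i,j}$, and then draw $\xi_j$ from $\beta_j(v)$.

\begin{lemma}\label{lem:H}
The winning probability is
\begin{equation}\label{eq:H}
H_i(b,\beta)=\int_0^1\prod_{j\ne i}\bigl(\Pr[\xi_j<b]+t\Pr[\xi_j=b]\bigr)\,dt .
\end{equation}
It is computable in polynomial time and non-decreasing in $b$. If passing from $\beta$ to $\beta'$ changes the law of each $\xi_j$ by $d_j$ in total variation, then the utilities of $i$ change by at most $D=\sum_{j\neq i}d_j$, and her regrets by at most $2D\le\|\beta-\beta'\|_1$.
\end{lemma}

\begin{proof}
Break ties by independent uniform priorities in $[0,1]$, and condition on the priority $t$ of bidder $i$. This gives~\eqref{eq:H}. The integrand is a product of $n-1$ linear polynomials in $t$, which we can expand and integrate in polynomial time. Each factor is non-decreasing in $b$. It is also the expectation of a $[0,1]$-valued function of $\xi_j$, so it changes by at most $d_j$, and the product changes by at most $D$. Finally, $|v-b|\le1$ and $2d_j\le\|\beta_j-\beta'_j\|_1$.
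\end{proof}

\section{From Graphs to Auctions}

Both reductions pass through the following variant of a threshold game.

\begin{definition}[\NOR{} graph]
A \emph{\NOR{} graph} is a finite directed graph, with loops allowed, in which each vertex $x$ has a set $I(x)$ of one or two in-neighbours. A \emph{solution} gives each vertex a number $p_x\in[0,1]$ so that, writing $s_x=\sum_{y\in I(x)}p_y$,
\begin{equation}\label{eq:rule}
s_x\le\tfrac12\ \Longrightarrow\ p_x=1,
\qquad\qquad
s_x\ge1\ \Longrightarrow\ p_x=0 .
\end{equation}
\end{definition}

In particular, a Boolean vector $p$ is a solution exactly when every vertex carries the \NOR{} of its in-neighbours.

\subsection{Construction of the Auction}

Given a \NOR{} graph $G$, we build an auction $\mathcal A(G)$. In this section, values, bids and utilities are measured in units of $1/28$. Every bidder has value space $\{0,28\}$, and $B=\{0,1,4,12\}$. Each vertex $x$ contributes two bidders, $x$ and $x'$:
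\begin{itemize}
\item[---] Bidder $x'$ is certain that every bidder $y\in I(x)$ has value $28$.
\item[---] Bidder $x$ believes that $x'$ has value $28$ with probability $1/3$.
\end{itemize}
All other priors are concentrated at $0$, so the interaction degree is at most two. At value $0$, the bid $0$ is both forced and optimal. From now on, what a bidder ``bids'' refers to her value $28$.

\subsection{Analysis}

\begin{lemma}\label{lem:gadget}
Let $G$ be a \NOR{} graph and let $0\le\eps<1/14$, so that $\eps$ is less than $2$ units.
\begin{enumerate}
\item[(a)] In every $\eps$-well-supported MBNE of $\mathcal A(G)$, the numbers $p_x=\Pr[x\text{ bids }4]$ form a solution of $G$.
\item[(b)] If $G$ has a Boolean solution, then $\mathcal A(G)$ has an exact PBNE.
\end{enumerate}
\end{lemma}

\begin{proof}
Winning with the bids $0,1,4,12$ earns $28,27,24,16$, respectively. We claim that the utilities are as follows.
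\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccl|cccc}
row & bidder & situation & bid $0$ & bid $1$ & bid $4$ & bid $12$\\ \hline
1 & $x$ & always & $\le14$ & $\ge18$ & & $\le16$\\
2 & $x$ & $x'$ bids $4$ & $\le14$ & $18$ & $\mathbf{20}$ & $\le16$\\
3 & $x$ & $x'$ bids $12$ & $\le14$ & $\mathbf{18}$ & $16$ & $\le16$\\ \hline
4 & $x'$ & $s_x\le1/2$ & $\le14$ & $\le14$ & $\ge\mathbf{18}$ & $16$\\
5 & $x'$ & $s_x\ge1$ & $\le14$ & $\le14$ & $\le14$ & $\mathbf{16}$
\end{tabular}
\end{center}
Rows 4 and 5 assume that the bidders in $I(x)$ use only the bids $1$ and $4$.

The bid $0$ at best ties, which gives the first column. With a positive bid, $x$ wins whenever $x'$ has value $0$, an event of probability $2/3$. A tie with $x'$ in the remaining event raises her chance to $5/6$. This gives rows 1--3.

For $x'$, the bid $1$ at best ties and the bid $12$ always wins. Let $q,r$ be the numbers $p_y$ for $y\in I(x)$, with $r=0$ if $|I(x)|=1$, so that $s_x=q+r$. By~\eqref{eq:H}, the bid $4$ has utility
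\[
24\int_0^1(1-q+tq)(1-r+tr)\,dt=24-12s_x+8qr .
\]
For $s_x\le1/2$, this is at least $18$. For $1\le s_x\le2$, the inequality $4qr\le s_x^2$ bounds it above by $14+2(s_x-1)(s_x-5)\le14$. This proves the claim. In rows 2--5, the bold entry beats every other entry by at least $2$ units.

(a) By row 1, every unprimed bidder uses only the bids $1$ and $4$. If $s_x\le1/2$, then $x'$ bids $4$ by row 4, and so $x$ bids $4$ by row 2. If $s_x\ge1$, then $x'$ bids $12$ by row 5, and so $x$ bids $1$ by row 3.

(b) Given a Boolean solution $p$, let $(x,x')$ bid $(4,4)$ if $p_x=1$, and $(1,12)$ if $p_x=0$. In the first case $s_x=0$, and both bids are optimal by rows 2 and 4. In the second case $s_x\ge1$, and both are optimal by rows 3 and 5.
\end{proof}

\section{Pure Equilibria}

We can now prove the formal version of Informal Theorem~1.

\begin{theorem}\label{thm:np}
For every fixed $0\le\eps<1/14$, deciding whether a DFPA has an $\eps$-PBNE is NP-complete. It is NP-hard even to distinguish auctions with an exact PBNE from auctions with no $\eps$-PBNE.
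\end{theorem}

\begin{proof}
By Lemma~\ref{lem:H}, a proposed equilibrium can be checked in polynomial time.

For hardness we reduce from \csat{}. We may assume that all gates are \NOR{} gates with one or two inputs. View the circuit as a directed graph with output vertex $o$, and extend it to a \NOR{} graph $G$ as follows.
\begin{itemize}
\item[---] For each input $x$, add a vertex $\bar x$, and set $I(x)=\{\bar x\}$ and $I(\bar x)=\{x\}$. On Boolean vectors this requires only $p_{\bar x}=1-p_x$, so $p_x$ is free.
\item[---] Add a vertex $z$ with $I(z)=\{o,z\}$. The Boolean equation $p_z=\NOR(p_o,p_z)$ is solvable if and only if $p_o=1$.
\end{itemize}
Thus $G$ has a Boolean solution if and only if the circuit is satisfiable. By Lemma~\ref{lem:gadget}, a Boolean solution gives an exact PBNE of $\mathcal A(G)$. Conversely, any $\eps$-PBNE gives a solution, which is Boolean because the profile is pure.
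\end{proof}

\section{Mixed Equilibria}

The formal version of Informal Theorem~2 is the following.

\begin{theorem}\label{thm:ppad}
Given a DFPA and $\eps>0$ in binary, finding a monotone $\eps$-well-supported MBNE is in PPAD. It is PPAD-hard to find an $\eps$-well-supported MBNE for every fixed $0<\eps<1/14$, and to find a $\delta$-approximate MBNE for every fixed $0<\delta<1/3136$. Hardness holds with values in $\{0,1\}$, four bids, and interaction degree at most two.
\end{theorem}

Every $\eps$-well-supported MBNE is $\eps$-approximate, so both problems are PPAD-complete.

\subsection{PPAD-membership}

We use the computational form of Brouwer's theorem.

\begin{theorem}[{\cite[Proposition~2.2]{EY10}}]\label{thm:brouwer}
Consider a family of maps $\Phi:P\to P$ on nonempty polytopes, indexed by instances. Suppose that rational inequalities describing $P$, a Lipschitz constant of $\Phi$ in binary, and the value of $\Phi$ at any given rational point can be computed in polynomial time. Then, given an instance and $\gamma>0$ in binary, finding a rational $x\in P$ with $\|\Phi(x)-x\|_1\le\gamma$ is in PPAD.
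\end{theorem}

The original statement uses the maximum norm; the change costs only a factor of the dimension.

\begin{proof}[Proof of membership in Theorem~\ref{thm:ppad}]
Solutions can be verified by Lemma~\ref{lem:H}. Let $P$ be the polytope of strategy profiles, a product of simplices. Let $\mu$ be the least distance between distinct points of $\{0,1\}\cup B\cup\bigcup_iV_i$, and put $\eta=\eps\mu^2/8$. For $\beta\in P$, a bidder $i$, a value $v\in V_i$ and a bid $b\in B_v$, define a score and a weight by
\[
\sigma_i(b;v)=u_i(b,\beta;v)+\frac{\eps}{4}\,vb,
\qquad
w_i(b;v)=\max\Bigl\{0,\ \eta+\sigma_i(b;v)-\max_{b'\in B_v}\sigma_i(b';v)\Bigr\}.
\]
Let $\Phi(\beta)$ be the profile in which $i$, at value $v$, bids $b$ with probability proportional to $w_i(b;v)$. For each $i$ and $v$ the weights sum to at least $\eta$. By Lemma~\ref{lem:H}, each weight is computable in polynomial time and is $1$-Lipschitz in $\beta$ for the $\ell_1$ norm. Hence each coordinate of $\Phi$ is $(|B|+1)/\eta$-Lipschitz, and Theorem~\ref{thm:brouwer} applies. It remains to show that $\Phi(\beta)$ is a solution whenever $\|\Phi(\beta)-\beta\|_1\le\eps/2$.

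\emph{Regret.} A bid used by $\Phi(\beta)$ has score within $\eta$ of the best, so its regret against $\beta$ is at most $\eta+\eps/4\le\eps/2$. By Lemma~\ref{lem:H}, its regret against $\Phi(\beta)$ is at most $\eps$.

\emph{Monotonicity.} Suppose that in $\Phi(\beta)$ bidder $i$ uses $b$ at $v$ and $b'$ at $v'$, where $v<v'$ and $b>b'$. Since $b'<b\le v<v'$, both bids are available at both values. Therefore $\sigma_i(b';v)-\sigma_i(b;v)<\eta$ and $\sigma_i(b;v')-\sigma_i(b';v')<\eta$. Adding these inequalities gives
\[
2\eta>(v'-v)\Bigl(H_i(b,\beta)-H_i(b',\beta)+\frac{\eps}{4}(b-b')\Bigr)\ge\frac{\eps\mu^2}{4}=2\eta,
\]
a contradiction.
\end{proof}

\subsection{PPAD-hardness}

An instance of \pcircuit{} consists of nodes and gates. Each gate involves three distinct nodes $x,y,z$, and each node is an output of exactly one gate. The task is to label the nodes with $0$, $1$ or $\bot$, subject to the following constraints.
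\begin{itemize}
\item[---] \NOR{}, with inputs $x,y$ and output $z$: if both inputs are $0$, then $z$ is $1$; if some input is $1$, then $z$ is $0$.
\item[---] \PURE{}, with input $x$ and outputs $y,z$: at least one output is in $\{0,1\}$; if $x$ is in $\{0,1\}$, then both outputs equal $x$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~2.1]{DFHM24}}]
\pcircuit{} is PPAD-complete.
\end{theorem}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:ppad}]
We turn a \pcircuit{} instance into a \NOR{} graph $G$ containing its nodes. For a \NOR{} gate, set $I(z)=\{x,y\}$. For a \PURE{} gate, add a path through three new vertices,
\[
x\to a_1\to a_2\to a_3\to y,
\qquad\text{and set}\qquad I(z)=\{a_1,a_3\}.
\]

\emph{Well-supported equilibria.} By Lemma~\ref{lem:gadget}, an $\eps$-well-supported MBNE of $\mathcal A(G)$ with $\eps<1/14$ gives a solution $p$ of $G$. Label each node $x$ with $p_x$ if $p_x\in\{0,1\}$, and with $\bot$ otherwise. The \NOR{} gates are satisfied by~\eqref{eq:rule}.

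Consider a \PURE{} gate. If $p_x\in\{0,1\}$, then the values alternate along the path, and $p_y=p_z=p_x$. Now suppose that $p_y\notin\{0,1\}$. By~\eqref{eq:rule}, a vertex $a$ with $p_a\notin\{0,1\}$ has $s_a\in(1/2,1)$. Walking back from $y$, we find that $p_{a_3}$, $p_{a_2}$ and $p_{a_1}$ all lie in $(1/2,1)$. Hence $s_z>1$ and $p_z=0$. So this gate is satisfied too.

\emph{Approximate equilibria.} Given $0<\delta<1/3136$, choose $0<\eps<1/14$ with $\delta\le\eps^2/16$. Let $\beta$ be a $\delta$-approximate MBNE of $\mathcal A(G)$. For each bidder and each value $v$, move the probability of all bids whose regret against $\beta$ exceeds $\eps/2$ onto a best response in $B_v$. By Markov's inequality, this moves mass at most $2\delta/\eps\le\eps/8$. As the interaction degree is at most two, Lemma~\ref{lem:H} applies with $D\le\eps/4$, so regrets change by at most $\eps/2$. The new profile is therefore $\eps$-well-supported, and the previous case applies.
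\end{proof}

\section{Conclusion and Future Work}

One pair of bidders per vertex accounts for the hardness of both pure and mixed equilibria. Since the values and the bids are fixed, a hard instance is described entirely by who expects to compete with whom. We have not tried to optimize the constant $1/14$, and it would be interesting to find the best one. The construction relies on subjective beliefs, so it does not address the complexity of mixed equilibria under independent private values, a question raised in~\cite{FGHK24}.

\end{document}
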